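\documentclass[11pt]{article}
\usepackage[margin=.8in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\epsilon}
\newcommand{\Perm}{\mathcal{P}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\Large Lax pairs and Yang-Baxter $r$-matrices for two-dimensional\\ isotropic oscillators: the sextic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which circularly symmetric polynomial oscillators in a uniform magnetic field have an algebraic Lax matrix with a nondynamical $r$-matrix obeying the classical Yang-Baxter equation. They are precisely those whose potential has degree at most six. For the Fock-Darwin oscillator with a confining sextic potential we construct a polynomial $su(2)$ Lax pair and a non-skew-symmetric trigonometric $r$-matrix. When the sextic coupling vanishes, the Lax matrix reduces to the quartic one of Krishnaswami, Rajpoot and Vaidya. A second Lax pair keeps its $r$-matrix and both conserved quantities in the harmonic limit, which answers two of their questions. For octic and higher potentials we prove that no such Lax matrix exists, of any size. The Yang-Baxter equation confines the singularities of a Lax matrix to a discrete set of complex times, and no nonconserved algebraic observable of these oscillators has this property.
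\end{abstract}

{\small\tableofcontents}

\section{Introduction and Summary}

A particle of unit mass moving on a plane, in a central potential and a uniform axial magnetic field, may be described by the Hamiltonian
\begin{equation}
H=H_0+\gamma L,\qquad H_0=\tfrac12(p_x^2+p_y^2)+W(u),\qquad L=xp_y-yp_x,\qquad u=x^2+y^2 .
\label{e:H}
\end{equation}
We take $W$ to be a polynomial, so linear $W$ gives the Fock-Darwin oscillator. All these systems are Liouville integrable. One would like to derive this from a Lax pair $\dot A=[B,A]$ whose fundamental Poisson brackets (FPBs) have the form \cite{BV,BBT}
\begin{equation}
\{A_1(\z),A_2(\eta)\}=[r_{12}(\z,\eta),A_1(\z)]-[r_{21}(\eta,\z),A_2(\eta)],
\label{e:fpb}
\end{equation}
where $A_1=A\otimes I$ and $A_2=I\otimes A$. The most useful situation is when $r$ is nondynamical (independent of the phase space variables) and satisfies the classical Yang-Baxter equation (CYBE)
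\begin{equation}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]=0,\qquad r_{ij}=r_{ij}(\z_i,\z_j).
\label{e:cybe}
\end{equation}
This version does not assume that $r$ is skew-symmetric, and becomes the usual one when it is.

Krishnaswami, Rajpoot and Vaidya \cite{KRV} recently found $su(2)$ Lax pairs with a rational $r$-matrix for the quartic potential $W=\alpha u+\beta u^2$. Their pairs are singular as $\beta\to0$. They asked for a Lax pair for the linear Fock-Darwin oscillator, and for quartic pairs that have a harmonic limit. Without the magnetic field, the quartic oscillator is the isotropic case of the Garnier system (see \cite{Woj}). Eilbeck, Enol'skii, Kuznetsov and Tsiganov \cite{EEKT} gave $2\times2$ Lax matrices for a hierarchy of separable potentials of all degrees, but their $r$-matrix becomes dynamical as the degree grows. This leaves open whether a different Lax matrix, perhaps a larger one, would do better.

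We settle this question. Let us call an $N\times N$ matrix $A(\z)$ a {\it Yang-Baxter Lax matrix} for $H$ if the following hold.
\begin{enumerate}
\item[(a)] Its entries are rational expressions in finitely many algebraic functions of $x,y,p_x,p_y$ and finitely many holomorphic functions of $\z$ in some disc.
\item[(b)] Its FPBs are (\ref{e:fpb}) for a nondynamical meromorphic solution $r$ of (\ref{e:cybe}) with at most a simple pole along $\z=\eta$. The residue is arbitrary and may vanish.
\item[(c)] $H$ is a function of the spectral invariants: generically, $dH$ lies in the span of the $d\tr A(\z)^k$.
\item[(d)] $A$ is not itself conserved.
\end{enumerate}
Rational, trigonometric and elliptic $r$-matrices are all allowed. The Lax equation need not imply the equations of motion (EOM), although it does in our examples.

\head{Main result.} {\it For any $\gamma$, the oscillator (\ref{e:H}) has a Yang-Baxter Lax matrix if and only if $\deg W\le3$, i.e., the potential has degree at most six in $x$ and $y$.}

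\medskip
In \S\ref{s:r} we describe the $r$-matrices that we need. They belong to the quasi-trigonometric family studied by Skrypnyk \cite{Skr}. In \S\ref{s:sextic} we construct the sextic Lax pair. Its form is modelled on stationary flows of the derivative nonlinear Schr\"odinger hierarchies \cite{KN,Kundu}, whose constrained flows are known to have $r$-matrices \cite{ZH}. The extra step is to tune the Cartan part of $r$ so that the magnetic field is uniform. In \S\ref{s:harm} we give a Lax pair with a regular harmonic limit. These two sections prove the `if' part.

The `only if' part is proved in \S\ref{s:nogo}, with two facts about periods deferred to Appendix \ref{a:periods}. Its first step is in the spirit of the solution of Lax equations by factorization \cite{STS}, but needs neither a spectral curve nor any nondegeneracy of $r$. Its second step starts from the known fact that inverting one hyperelliptic integral typically produces dense branch points in complex time \cite{FG}. We show that no nonconserved algebraic observable escapes this behaviour. We end with a discussion in \S\ref{s:disc}.

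\section{Fundamental Poisson brackets and a family of \texorpdfstring{$r$}{r}-matrices}
\label{s:r}

We use the variables $Z=x+iy$, $P=p_x+ip_y$ and $s=xp_x+yp_y$. A bar changes the sign of $i$ but leaves the spectral parameter and the couplings alone. The nonzero brackets among $Z,\bar Z,P,\bar P$ are $\{Z,\bar P\}=\{\bar Z,P\}=2$. Moreover,
\begin{equation}
\{L,Z\}=-iZ,\qquad \{L,P\}=-iP,\qquad \{u,P\}=2Z\quad\text{and}\quad uP=(s+iL)Z .
\label{e:basic}
\end{equation}
The EOM are
\begin{equation}
\dot Z=P+i\gamma Z\quad\text{and}\quad \dot P=i\gamma P-2W'(u)Z,\quad\text{whence}\quad \dot u=2s .
\label{e:eom}
\end{equation}

\head{A sufficient condition for an $r$-matrix.} Let $\chi(\z)=\chi_0+\chi_1\z$, let $\kappa$ be a constant and write $\Delta f=(f(\z)-f(\eta))/(\z-\eta)$. Suppose that $\{h(\z),h(\eta)\}=\{b(\z),b(\eta)\}=\{c(\z),c(\eta)\}=0$ and
\begin{equation}
\begin{gathered}
\{h(\z),b(\eta)\}=\kappa\, b(\eta)+\chi(\z)\Delta b,\qquad
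\{h(\z),c(\eta)\}=-\kappa\, c(\eta)-\chi(\z)\Delta c,\\
\{b(\z),c(\eta)\}=2\Delta h .
\end{gathered}
\label{e:hbc}
\end{equation}
{\it Then $A=h\sigma_3+b\sigma_++\chi c\,\sigma_-$ satisfies (\ref{e:fpb}) with}
\begin{equation}
r_{12}(\z,\eta)=\frac{\chi(\eta)}{\eta-\z}\,\Perm-\chi_1\,\sigma_-\otimes\sigma_+-\frac{\kappa}{2}\,\sigma_3\otimes\sigma_3,
\label{e:r}
\end{equation}
{\it and this $r$-matrix solves the CYBE.} Here $\Perm$ is the permutation and $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$.

Up to a multiple of the identity, (\ref{e:r}) is $r_0\,\sigma_3\otimes\sigma_3+r_+\sigma_+\otimes\sigma_-+r_-\sigma_-\otimes\sigma_+$, where
\[
r_+=\frac{\chi(\eta)}{\eta-\z},\qquad r_-=\frac{\chi(\z)}{\eta-\z}\quad\text{and}\quad 2r_0=r_+-\kappa .
\]
Let a tilde denote the exchange $\z\leftrightarrow\eta$ and put $C=\chi c$. The $\sigma_3\otimes\sigma_3$ and $\sigma_\pm\otimes\sigma_\pm$ components on the right of (\ref{e:fpb}) vanish. Up to antisymmetry, the other components of (\ref{e:fpb}) read
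\[
\{h,\tilde b\}=-r_-b-2\tilde r_0\tilde b,\qquad \{h,\tilde C\}=r_+C+2\tilde r_0\tilde C,\qquad \{b,\tilde C\}=-2r_+h-2\tilde r_-\tilde h ,
\]
and these follow from (\ref{e:hbc}).

\head{Yang-Baxter equation.} Any $r$-matrix acts on matrices by $r(\z,\eta)X=\tr_2(r_{12}(\z,\eta)X_2)$. Pairing (\ref{e:cybe}) with $X$ and $Y$ in the second and third spaces gives the equivalent form
\begin{equation}
[r(\z,\eta)X,\,r(\z,\theta)Y]=r(\z,\eta)[X,\,r(\eta,\theta)Y]+r(\z,\theta)[r(\theta,\eta)X,\,Y].
\label{e:cybe-op}
\end{equation}
For (\ref{e:r}) we have $r=r_+-\Lambda$, where $\Lambda\sigma_-=\chi_1\sigma_-$, $\Lambda\sigma_3=\kappa\sigma_3$ and $\Lambda\sigma_+=\Lambda I=0$. The scalar $r_+$ satisfies (\ref{e:cybe-op}) by partial fractions, and $r_++\tilde r_+=\chi_1$. The remaining terms of (\ref{e:cybe-op}) then reduce to
\begin{equation}
[\Lambda X,\Lambda Y]=\Lambda\big([\Lambda X,Y]+[X,\Lambda Y]-\chi_1[X,Y]\big).
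\label{e:RB}
\end{equation}
Both sides vanish for $(X,Y)=(\sigma_3,\sigma_+)$ and $(\sigma_+,\sigma_-)$, and both equal $-2\kappa\chi_1\sigma_-$ for $(\sigma_3,\sigma_-)$. So the CYBE holds for every $\kappa$. The $r$-matrix is skew-symmetric only when $\kappa=\chi_1/2$.

\section{Lax pair for the Fock-Darwin oscillator with sextic potential}
\label{s:sextic}

Let $W=\alpha u+\beta u^2+\frac12\eps^2u^3$. A negative sextic coupling corresponds to imaginary $\eps$.

\head{Form of the Lax pair.} We introduce
\begin{equation}
\nu=2(\beta+\eps\z),\qquad a=\tfrac12\z^2-\alpha+\eps L-\nu u,\qquad b=(\z-\eps u)Z+iP
\label{e:ab}
\end{equation}
and $m=\gamma-\z+3\eps u$, and set
\begin{equation}
A=\begin{pmatrix} ia& b\\ -\nu\bar b& -ia\end{pmatrix}
\quad\text{and}\quad
B=\begin{pmatrix} im/2& -Z\\ \nu\bar Z& -im/2\end{pmatrix}.
\label{e:sextic}
\end{equation}
The entries are polynomials in the phase space variables, the spectral parameter and the couplings.

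\head{Comparing Hamilton and Lax equations.} The Lax equation consists of
\[
i\dot a=\nu(Z\bar b-\bar Zb)=-2i\nu s,\qquad \dot b=imb+2iaZ
\]
and $\nu$ times the conjugate of the second equation. We have $\dot b=(\z-\eps u)\dot Z-\eps\dot uZ+i\dot P$. On the other hand, using $uP=(s+iL)Z$ in the second step,
\begin{align*}
imb+2iaZ&=i\gamma b+(\z-3\eps u)P+2i\eps LZ-i(2\alpha+4\beta u+3\eps^2u^2)Z\\
&=(\z-\eps u)(P+i\gamma Z)-2\eps sZ+i\,(i\gamma P-2W'Z).
\end{align*}
At order $\z$ we get the $\dot Z$ equation of (\ref{e:eom}), which implies $\dot u=2s$. At order $\z^0$ we then get the $\dot P$ equation. The $\dot a$ equation follows from these. {\it Thus the Lax equation is equivalent to the EOM for all values of the couplings.}

\head{Conserved quantities.} Inserting $b\bar b=(\z-\eps u)^2u-2(\z-\eps u)L+|P|^2$ into $\det A=a^2+\nu b\bar b$, we find
\begin{align}
\det A&=(\tfrac12\z^2-\alpha+\eps L)^2+2\nu\,(H_0-\z L)\nonumber\\
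&=\tfrac14\z^4-(\alpha+3\eps L)\z^2+4(\eps H_0-\beta L)\z+4\beta H_0+(\alpha-\eps L)^2 .
\label{e:det}
\end{align}
So $\tr A^2=-2\det A$ yields both $H_0$ and $L$, unless $\beta=\eps=0$.

\head{Fundamental PBs and $r$-matrix.} Since $b(\z)-b(\eta)$ is a multiple of $Z$ and $b$ does not contain $\bar P$, we have $\{b(\z),b(\eta)\}=0$. Also $\{a(\z),a(\eta)\}=0$, as $\{L,u\}=0$. From (\ref{e:basic}) and $\{uZ,\bar P\}=4u$,
\[
\{ia(\z),b(\eta)\}=\eps\, b(\eta)+2\nu(\z)Z\quad\text{and}\quad \{b(\z),\bar b(\eta)\}=-2i(\z+\eta-4\eps u)=-4i\Delta a .
\]
Since $\Delta b=Z$, these brackets and their conjugates are (\ref{e:hbc}) with $h=ia$, $c=-\bar b/2$, $\chi=2\nu$ and $\kappa=\eps$. Hence the FPBs are governed by the following solution of the CYBE:
\begin{equation}
r_{12}(\z,\eta)=\frac{4(\beta+\eps\eta)}{\eta-\z}\,\Perm-4\eps\,\sigma_-\otimes\sigma_+-\frac{\eps}{2}\,\sigma_3\otimes\sigma_3 .
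\label{e:r-sextic}
\end{equation}

The value of $\kappa$ matters. If $\eps L$ in (\ref{e:ab}) is replaced by $\kappa L$, then (\ref{e:hbc}) still holds, but $H_0$ in the first line of (\ref{e:det}) becomes $H_0+(\eps-\kappa)uL$. The new term describes a nonuniform magnetic field. It is present for the skew-symmetric choice $\kappa=2\eps$ and absent only for $\kappa=\eps$.

\head{Antihermitian form and quartic limit.} For real $\eps\ne0$, put $\nu=\lambda^2$ and regard $\lambda$ as the spectral parameter. Conjugation by ${\rm diag}(\lambda^{1/2},\lambda^{-1/2})$ turns (\ref{e:sextic}) into
\[
A=\begin{pmatrix} ia& \lambda b\\ -\lambda\bar b& -ia\end{pmatrix}\quad\text{and}\quad
B=\begin{pmatrix} im/2& -\lambda Z\\ \lambda\bar Z& -im/2\end{pmatrix},
\]
which lie in $su(2)$ for real $\lambda$. When $\eps=0$, we take $\lambda=\sqrt{2\beta}$ and substitute $\z\to\sqrt{8\beta}\,\z-\gamma$. Then $A$ becomes the sample Lax matrix in \S4.1 of \cite{KRV} for unit mass, and (\ref{e:r-sextic}) becomes its $r$-matrix $-\sqrt{2\beta}\,\Perm/(\z-\eta)$.

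\section{A Lax pair that survives the harmonic limit}
\label{s:harm}

At $\beta=\eps=0$, (\ref{e:sextic}) is a triangular Lax pair for the linear Fock-Darwin oscillator, but its spectral invariants are trivial. We now give a pair that keeps them.

\head{Lax pair for any potential.} Let $W_1=(W(\z)-W(u))/(\z-u)$ and $W_2=\partial_uW_1$. These are polynomials satisfying $W_1-W'(u)=(\z-u)W_2$. Define
\[
h=\frac{\z P}{Z}-iL=s+(\z-u)\frac PZ,\qquad b=\frac{\z-u}{Z^2},\qquad c=-\frac{P^2}{2}-Z^2W_1
\]
and
\begin{equation}
A=\begin{pmatrix} h& b\\ 2\z c& -h\end{pmatrix},\qquad
B=\begin{pmatrix} -i\gamma& Z^{-2}\\ -2\z Z^2W_2& i\gamma\end{pmatrix}.
\label{e:second}
\end{equation}
Up to a factor of $\z$ and signs, $A$ comes from the isotropic limit of the Lax matrix of \cite{EEKT} by conjugation with $\left(\begin{smallmatrix}Z&0\\P&1/Z\end{smallmatrix}\right)$. That limit does not involve the polar angle, and the conjugation restores it. The pole at $Z=0$ is never met by an orbit with $L\neq0$.

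The EOM (\ref{e:eom}) give
\[
\dot h=-\z\Big(\frac{P^2}{Z^2}+2W'(u)\Big),\qquad \dot b=-2i\gamma b-\frac{2h}{Z^2},\qquad \dot c=2i\gamma c-2Z^2W_2\,h ,
\]
and these are the entries of $\dot A=[B,A]$. Conversely, the coefficients of $\z$ in the $\dot b$ and $\dot h$ equations fix the time derivatives of $Z^{-2}$ and $P/Z$, and so give back (\ref{e:eom}). Since $h^2=-L^2+\z|P|^2+\z(\z-u)P^2/Z^2$, we get
\begin{equation}
\det A=L^2-2\z\,\big(H_0-W(\z)\big).
\end{equation}
Thus $H_0$ and $L^2$ are spectral invariants for every $W$.

\head{Fundamental PBs and $r$-matrix.} Now let $W=\alpha u+\beta u^2$, so that $W_1=\alpha+\beta(\z+u)$. Then $\Delta h=P/Z$, $\Delta b=Z^{-2}$ and $\Delta c=-\beta Z^2$ commute with $h$, $b$ and $c$ respectively. So each of $h,b,c$ commutes with itself at different arguments. The other brackets follow from
\begin{gather*}
\{-iL,b\}=2b,\qquad \{-iL,c\}=-2c,\qquad \{P/Z,b\}=2\Delta b,\qquad \{P/Z,c\}=-2\Delta c\\
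\text{and}\qquad \{b(\z),c(\eta)\}=\{\bar Z/Z,\,P^2/2\}=2\Delta h .
\end{gather*}
This is (\ref{e:hbc}) with $\chi=2\z$ and $\kappa=2$. The resulting $r$-matrix
\begin{equation}
r_{12}(\z,\eta)=\frac{2\eta}{\eta-\z}\,\Perm-2\sigma_-\otimes\sigma_+-\sigma_3\otimes\sigma_3
\end{equation}
does not depend on $\alpha$, $\beta$ or $\gamma$. {\it So the Lax pair, its $r$-matrix and both conserved quantities pass unharmed to the Fock-Darwin oscillator, the isotropic harmonic oscillator and the free particle.} This answers questions (2) and (3) in \S5 of \cite{KRV}. Together with \S\ref{s:sextic}, it provides a Yang-Baxter Lax matrix whenever $\deg W\le3$.

\section{Obstruction for octic and higher potentials}
\label{s:nogo}

We now allow time and the phase space point $\xi=(Z,\bar Z,P,\bar P)\in\C^4$ to be complex. We say that a function $f$ has {\it isolated singular times} at an initial point $\xi(0)$ if there is a closed discrete set $\Sigma\subset\C$, with $0\notin\Sigma$, such that $f(\xi(t))$ continues holomorphically along every path in $\C\setminus\Sigma$ that starts at $t=0$. The continuation may be multivalued and $\Sigma$ may depend on the initial point. Sums and products of such functions have the same property.

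\subsection{The Yang-Baxter equation forces isolated singular times}
\label{s:YB}

This subsection applies to any polynomial Hamiltonian. Let $A$ satisfy (a)--(d). We place the origin of $\z$ at a generic point. Then $A(0)$ is defined and not conserved, and $(\z-\eta)r(\z,\eta)$ is holomorphic near $(0,0)$.

The differentials of the Taylor coefficients of the $\tr A(\z)^k$ at $\z=0$ have the same span as those in (c). So we may choose finitely many coefficients $I_j$ with independent differentials whose span contains $dH$. Let $I_j$ be the coefficient of $\z^{l_j}$ in $\tr A^{k_j}/k_j$. These conditions, as well as (\ref{e:fpb}), persist under analytic continuation in $\xi$, and so hold for each of the finitely many branches of $A$. Hence there is a proper algebraic subset $\mathcal E\subset\C^4$ such that, near any point outside $\mathcal E$, every branch of $A$ is holomorphic for small $\z$ and $H$ is a holomorphic function of its $I_j$. We will prove the following.

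\medskip\noindent
{\it Every branch of $A(0)$ has isolated singular times at every initial point outside $\mathcal E$.}

\head{The Lax equation.} Fix the branch and the initial point. Rescale $\z$ so that $A$ and $(\z-\eta)r$ are holomorphic for $|\z|,|\eta|<2$ and small $t$. From (\ref{e:fpb}) and the cyclicity of the trace,
\begin{equation}
\{A(\z),\tr A(\eta)^k/k\}=[\,r(\z,\eta)A(\eta)^{k-1},A(\z)\,].
\label{e:flow}
\end{equation}
In particular the $I_j$ are in involution, so the numbers $\Phi_j=\partial H/\partial I_j$ are constant along the trajectory. For $Y$ holomorphic near the unit circle $S^1$, define
\[
(R_\pm Y)(\z)=\frac1{2\pi i}\oint r(\z,\eta)Y(\eta)\,d\eta ,
\]
where the contour is a circle with $|\eta|$ slightly greater ($R_+$) or smaller ($R_-$) than $|\z|$. Then (\ref{e:flow}) gives $\dot A=[B,A]$ with
\[
B=R_+X_t\quad\text{and}\quad X_t(\eta)=\sum\nolimits_j\Phi_j\,\eta^{-l_j-1}A(\eta,t)^{k_j-1}.
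\]
The matrix $B$ is holomorphic in $|\z|<2$. Let $g(\z,t)$ solve $\dot g=Bg$ with $g(\z,0)=I$, and let $G$ denote conjugation by $g$. Then $A(\z,t)=GA(\z,0)$ and $X_t=GX_0$.

\head{Two consequences of the CYBE.} Write $r(\z,\eta)=\Omega(\z)/(\eta-\z)$ plus a holomorphic remainder. The operators $R_\pm$ extend to bounded operators on the space $L^2(S^1)$ of matrix-valued functions, and
\begin{equation}
R_+=\Omega\,\Pi+K,\qquad R_-=R_+-\Omega .
\label{e:Rpm}
\end{equation}
Here $\Pi$ projects onto nonnegative Fourier modes. The operator $K$ has a continuous kernel and is therefore compact.

First, the residue of (\ref{e:cybe-op}) at $\theta=\z$ is $[r(\z,\eta)X,\Omega(\z)Y]=\Omega(\z)[r(\z,\eta)X,Y]$. So $\Omega$ commutes with $\ad B$, and hence with $G$. Second, we insert $X=X_t(\eta)$ and $Y=Y(\theta)$ in (\ref{e:cybe-op}) and integrate over circles with $|\z|<|\theta|<|\eta|$. This gives
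\begin{equation}
[B,R_+Y]=R_+[X_t,R_-Y]+R_+[B,Y],
\label{e:BR}
\end{equation}
which extends to all $Y\in L^2(S^1)$ by continuity.

\head{A Riccati equation.} Put $T(t)=G^{-1}R_+G$ and $J=\ad X_0$. Using $\dot G=(\ad B)G$ and (\ref{e:BR}),
\begin{equation}
\dot T=G^{-1}\big(R_+\ad B-(\ad B)R_+\big)G=-G^{-1}R_+(\ad X_t)R_-G=-TJ(T-\Omega).
\label{e:riccati}
\end{equation}
This Riccati equation has constant coefficients and can be linearized. The operator
\[
U(t)=e^{-tJ\Omega}+\int_0^te^{-t'J\Omega}\,dt'\,JR_+
\]
is entire in $t$ and obeys $\dot U=-J\Omega U+JR_+$ with $U(0)=1$. It follows that $R_+U^{-1}$ satisfies (\ref{e:riccati}) and equals $R_+$ at $t=0$. By uniqueness, $T=R_+U^{-1}$ for small $t$.

\head{Continuation in time.} By (\ref{e:Rpm}), $U(t)$ differs from $\Pi+e^{-tJ\Omega}(1-\Pi)$ by a compact operator. Now $e^{\pm tJ\Omega}$ are multiplications by continuous functions. They have compact commutators with $\Pi$, as one sees by approximating them uniformly by trigonometric polynomials. So if $V(t)=\Pi+e^{tJ\Omega}(1-\Pi)$, then $UV-1$ and $VU-1$ are entire families of compact operators that vanish at $t=0$.

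The analytic Fredholm theorem (Theorem VI.14 of \cite{RS}) states that if $1+K(t)$ is invertible somewhere, with $K(t)$ compact and entire, then it has a holomorphic inverse off a closed discrete set. Applying it to $UV$ and $VU$, we find that $U(t)^{-1}$ is holomorphic outside a closed discrete set $\Sigma\not\ni0$.

Finally, $g^{-1}\dot g=G^{-1}B=TX_0=R_+U(t)^{-1}X_0$ for small $t$. Since $g^{-1}\dot g$ is holomorphic in $\z$, its average over $S^1$ is its value at $\z=0$. Thus
\[
\dot g(0,t)=g(0,t)M(t),\quad\text{where $M(t)$ is the average of $R_+U(t)^{-1}X_0$ over $S^1$.}
\]
This is a linear equation whose coefficient is holomorphic on $\C\setminus\Sigma$. So $g(0,t)$ continues, as an invertible matrix, along every path in $\C\setminus\Sigma$. So does $A(0,t)=g(0,t)A(0,0)g(0,t)^{-1}$, as claimed.

\head{Reduction to a rational function.} Some entry of $A(0)$ is a nonconserved algebraic function of $\xi$. The coefficients of its minimal polynomial are symmetric polynomials in its branches, and so they too have isolated singular times. They cannot all be conserved, or else the entry would be. {\it Hence a Yang-Baxter Lax matrix yields a nonconserved rational function $f$ that has isolated singular times at all initial points outside a proper algebraic subset.}

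\subsection{Singular times of the oscillator}
\label{s:osc}

We now show that there is no such $f$ when $n=\deg W\ge4$. Suppose that there is.

\head{The radial curve.} On the level set $H_0=E$, $L=\ell$, the pair $q=(u,s)$ lies on the curve
\begin{equation}
\Gamma:\quad s^2=2u\,(E-W(u))-\ell^2 .
\label{e:curve}
\end{equation}
We regard $\Gamma$ as a compact Riemann surface. For generic $(E,\ell)$ its genus is $\lfloor n/2\rfloor\ge2$. We use $(q,Z)$ as birational coordinates on the level set, with $\bar Z=u/Z$, $P=(s+i\ell)Z/u$ and $\bar P=(s-i\ell)/Z$. By (\ref{e:eom}), the trajectory through $(q_0,Z_0)$ is
\begin{equation}
t=\int_{q_0}^q\omega,\qquad Z=Z_0\exp\int_{q_0}^q\varpi,\quad\text{where}\quad
\omega=\frac{du}{2s},\qquad \varpi=\frac{du}{2u}+i\Big(\frac{\ell}{u}+\gamma\Big)\omega .
\label{e:traj}
\end{equation}
The form $\omega$ is holomorphic, while $\varpi$ has simple poles. Let $Q_\pm=(0,\pm i\ell)$ and let $(u)_\infty$ be the polar divisor of $u$. The residues of $\varpi$ are the coefficients of
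\[
\mathcal R=Q_+-\tfrac12(u)_\infty=\tfrac12(Q_+-Q_-+\dv u).
\]
In Appendix \ref{a:periods} we prove that the following hold on a Zariski dense set of $(E,\ell)$.
\begin{enumerate}
\item[(i)] The period of $\omega$ over every nonzero class in $H_1(\Gamma,\mathbb Z)$ is nonzero.
\item[(ii)] No nonzero multiple of $Q_+-Q_-$, and hence none of $\mathcal R$, is a principal divisor.
\end{enumerate}
We fix such a level set on which $f$ is defined and nonconstant, and has isolated singular times at all initial points off an algebraic curve. There, $f$ is a rational function of $Z$ whose coefficients are meromorphic on $\Gamma$.

\head{Small periods.} Take four loops that are independent in $H_1(\Gamma,\mathbb Z)$ and avoid the poles of $\varpi$. By (i), their period vectors $(\oint\omega,\oint\varpi)$ and the vector $(0,2\pi i)$ generate a subgroup of rank five in $\C^2$. Such a subgroup is not discrete. So there are loops $\mathcal C_j$ for which
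\begin{equation}
\tau_j=\oint_{\mathcal C_j}\omega\ne0,\qquad \mu_j\equiv\oint_{\mathcal C_j}\varpi \pmod{2\pi i}\qquad\text{and}\qquad(\tau_j,\mu_j)\to(0,0).
\label{e:small}
\end{equation}

We also need a simple observation. {\it If $f$, evaluated on (\ref{e:traj}), tends to infinity at the end of a path in $\Gamma$, then the corresponding time $t_*$ lies in $\Sigma$.} Indeed, we may perturb the interior of the path so that it avoids the zeros of $\omega$, the singularities of $f$ and the points where $t\in\Sigma$, all of which are locally finite. If $t_*\notin\Sigma$, the continuation of $f$ along the resulting time path would be bounded.

\head{Case 1: $f$ is a Laurent polynomial in $Z$.} Write $f=\sum_kf_k(q)Z^k$. The rotations $Z\to zZ$ at fixed $q$ commute with the flow, and each term $f_kZ^k$ is a finite linear combination of rotated copies of $f$. So each term has isolated singular times at generic initial points. Pick a nonconstant term.

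Along (\ref{e:traj}), its order at a point of $\Gamma$ is the coefficient of that point in $\dv f_k+k\mathcal R$, a divisor of degree zero. This divisor is nonzero: otherwise (ii) would force $k=0$, and $f_0$ would be constant. So it has a negative coefficient at some point, where the term blows up at a time $t_*$. By first running around $\mathcal C_j$, we see that it also blows up at $t_*+\tau_j$. Thus $\Sigma$ accumulates at $t_*$, a contradiction.

\head{Case 2: the reduced denominator of $f$ has a nonzero root $Z=\rho(q)$.} Here $\rho$ is an algebraic function on $\Gamma$. Near a generic point $q_0$, use $t$ as a coordinate and define
\[
\psi(t)=\log\rho-\int_{q_0}^q\varpi .
\]
The function $\psi$ is not affine. If it were, then $d\log\rho=\varpi+{\rm const}\cdot\omega$ would hold on every branch of $\rho$. The product of the branches would be a meromorphic function on $\Gamma$ whose divisor is a positive multiple of $\mathcal R$, contrary to (ii). So we may assume $\psi'(0)\ne0$, and the local inverse $\varphi=\psi^{-1}$ is not affine either.

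Start the trajectory at $(q_0,e^w)$ with $w$ in a small disc about $\psi(0)$, omitting finitely many exceptional values. It meets the pole $Z=\rho(q)$ at time $\varphi(w)$. If it first runs around $\mathcal C_j$ with $j$ large, it returns to $(q_0,e^{w+\mu_j})$ at time $\tau_j$, and then meets the pole at time $\tau_j+\varphi(w+\mu_j)$. All these times lie in the set $\Sigma$ for this initial point, and they converge to $\varphi(w)$. As $\Sigma$ is closed and discrete,
\begin{equation}
\tau_j+\varphi(w+\mu_j)=\varphi(w)\quad\text{for all }j\ge j_0(w).
\label{e:per}
\end{equation}
Uncountably many $w$ share one value of $j_0$. So (\ref{e:per}) holds identically in $w$ for all large $j$, and $\mu_j\ne0$ because $\tau_j\ne0$. Differentiating, $\varphi'(w+\mu_j)=\varphi'(w)$ with $\mu_j\to0$. Hence $\varphi''=0$, a contradiction.

\medskip
The two cases are exhaustive. {\it So there is no Yang-Baxter Lax matrix when $\deg W\ge4$}, which completes the proof of the main result.

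\subsection{Scope of the obstruction}

\noindent{\bf Other brackets.} The FPBs entered only through (\ref{e:flow}). For a quadratic bracket $\{A_1,A_2\}=[r_{12},A_1A_2]$, the same formula holds with $A(\eta)^k$ in place of $A(\eta)^{k-1}$ on the right. So quadratic brackets with $r$ as in (b) are also ruled out.

\head{Higher dimensions.} For $\gamma=0$ the obstruction holds for the isotropic oscillator in any dimension greater than two. The argument of \S\ref{s:YB} is unchanged. Since the motion is planar, we may then restrict $f$ to the phase space of a generic plane through the origin and apply \S\ref{s:osc}.

\head{Role of the hypotheses.} The obstruction concerns the $r$-matrix, since (\ref{e:second}) satisfies (a), (c) and (d) for every $W$. Algebraicity cannot be dropped either. Given a local action-angle pair $(\mathcal I,\vartheta)$, the functions $h=\z$, $b=\sqrt{\mathcal I}e^{i\vartheta}$ and a suitable multiple $c$ of $\bar b$ satisfy (\ref{e:hbc}) with $\chi=1$ and $\kappa=0$. A direct sum of two such blocks satisfies (b)--(d) locally for any of our oscillators.

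\section{Conclusion and Discussion}
\label{s:disc}

We have extended the Lax matrix and nondynamical $r$-matrix of the quartic Fock-Darwin oscillator to the sextic potential, and found a pair with a regular harmonic limit. We have also shown that no further extension is possible with an algebraic Lax matrix and a Yang-Baxter $r$-matrix of type (b). The threshold is set by the radial curve (\ref{e:curve}). Up to the sextic potential its genus is at most one, and the periods of time are discrete. Beyond it they accumulate, which the CYBE does not permit.

Some questions remain. {\bf (1)} Our polynomial pair (\ref{e:sextic}) loses its invariants in the harmonic limit, while (\ref{e:second}) keeps them but has a pole at $Z=0$. Is there a $2\times2$ Yang-Baxter family with neither defect? {\bf (2)} Does \S\ref{s:YB} extend to $r$-matrices with higher order poles along $\z=\eta$? {\bf (3)} Which nonpolynomial central potentials have Yang-Baxter Lax matrices? When the radial curve is rational, as in the Kepler problem, the argument of \S\ref{s:osc} does not apply.

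\appendix

\section{Periods of the radial curve}
\label{a:periods}

We prove (i) and (ii) of \S\ref{s:osc} for all but finitely many $E$ and, given $E$, for all but countably many $\ell$. This set of pairs is Zariski dense.

Write (\ref{e:curve}) as $s^2=F(u)-v$, with $F=2u(E-W)$ and $v=\ell^2$. The critical points $u_j$ of $F$ solve $(uW)'=E$, and are simple for all but finitely many $E$. The critical values $v_j=F(u_j)$ are algebraic in $E$ and obey $dv_j/dE=2u_j$. So, after excluding finitely many more values of $E$, they are distinct and nonzero. We fix such an $E$. Then $\Gamma$ is smooth for $v\ne v_j$, and in particular for $\ell=0$.

\head{Proof of (i).} We use two standard facts about this family (see Chapters 1 and 2 of \cite{AGV}). The cycles $\mathcal V_j$ that vanish at the $v_j$, along a distinguished system of paths, generate $H_1(\Gamma,\mathbb Z)$. Continuation around $v_j$ sends a class $\mathcal C$ to $\mathcal C\pm(\mathcal C\cdot\mathcal V_j)\mathcal V_j$.

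If (i) fails for uncountably many $v$, then a single class $\mathcal C\ne0$ has $\oint_{\mathcal C}\omega=0$ identically in $v$. The intersection form is nondegenerate, so $\mathcal C\cdot\mathcal V_j\ne0$ for some $j$. Continuing around $v_j$, we get $\oint_{\mathcal V_j}\omega=0$ identically. But as $v\to v_j$, this period tends to the residue integral $\pm\pi i\sqrt{2/F''(u_j)}\ne0$.

\head{Proof of (ii).} Let $\vec\omega$ be the vector of holomorphic forms $u^kdu/s$, $0\le k<\lfloor n/2\rfloor$. Suppose that (ii) fails for uncountably many $\ell$. By Abel's theorem, for a single choice of integer $k_0\ne0$, class $\mathcal C$ and path from $Q_-$ to $Q_+$, the relation
\[
k_0\int_{Q_-}^{Q_+}\vec\omega=\oint_{\mathcal C}\vec\omega
\]
holds identically in $\ell$. Continue it to a neighbourhood of $\ell=0$, where $\Gamma$ is smooth and $Q_\pm$ merge. After changing $\mathcal C$, we may assume that the path shrinks to a point as $\ell\to0$. At $\ell=0$ all holomorphic periods of $\mathcal C$ then vanish, so $\mathcal C=0$. Hence $\int_{Q_-}^{Q_+}\vec\omega=0$ for small $\ell\ne0$, and $Q_+-Q_-$ is itself principal. This is impossible for two distinct points on a curve of positive genus.

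\end{document}
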